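\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\Log}{\mathrm{L}}
\newcommand{\Sf}{\mathrm{S4}}
\newcommand{\Grz}{\mathrm{Grz}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Splitting Subspaces and Shehtman's Two Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finite axiomatisation of the modal logic of the \v{C}ech--Stone compactification $\beta(\omega^n)$ for every finite $n \geq 1$, and we determine the modal logic of $\beta(\gamma)$ for every non-zero ordinal $\gamma$. This solves two problems of Shehtman, in ZFC. All of these logics are decidable, and exactly one of them is not finitely axiomatisable.
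\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Since the work of McKinsey and Tarski \cite{mckinsey-tarski}, modal formulas have been read as statements about topological spaces, with $\Box$ as interior and $\Diamond$ as closure. In this way every space has a logic, which extends S4. For many familiar spaces this logic is known. It is S4 itself for separable metric spaces without isolated points, and for the ordinals it was found by Abashidze \cite{abashidze} and Blass \cite{blass}.

\v{C}ech--Stone compactifications have proved harder, in part because set theory intervenes. Bezhanishvili and Harding \cite{bezhanishvili-harding} showed that the logic of $\beta(\omega)$ is S4.1.2, assuming that all infinite maximal almost disjoint families have size continuum. L\'avi\v{c}ka and Verner \cite{lavicka-verner} weakened this assumption and Dow removed it (see \cite{dow} and the account in \cite{bblm}).

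In 2020 Shehtman posed two problems about what happens beyond $\omega$, which are recorded in \cite{bblm}. The first is to axiomatise the logic of $\beta(\omega^n)$ for every finite $n \geq 1$. The second is to describe all logics of \v{C}ech--Stone compactifications of ordinals. The best results so far are those of G.~Bezhanishvili, N.~Bezhanishvili, Lucero-Bryan and van Mill \cite{bblm}. Assuming the continuum hypothesis, they solve the first problem for $n=2$. They solve the second for ordinals whose Cantor normal form satisfies an extra condition, the answer being in terms of the unknown logics of the spaces $\beta(\omega^n)$. They also prove that these logics form a strictly decreasing chain, and conjecture that the intersection of this chain is the logic of some $\beta(\gamma)$.

Here we solve both problems completely, with no assumption beyond ZFC. For every $n$ we give one explicit axiom for the logic of $\beta(\omega^n)$, as well as a class of finite frames for which this logic is complete (Theorem \ref{thm-p1}). We then read off the logic of any $\beta(\gamma)$ from the cofinality and the Cantor normal form of $\gamma$ (Theorem \ref{thm-p2}). The intersection of the chain turns out to be the logic of $\beta(\omega^\omega)$, which confirms the conjecture just mentioned. It is the only logic on the list without a finite axiomatisation (Theorem \ref{thm-nfa}).

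Our approach has a parallel in computability theory. The Muchnik lattice satisfies the weak law of the excluded middle, just as the lattice of open sets of $\beta(\omega)$ does. Kuyper \cite{kuyper} showed that this law disappears on suitable downwards closed classes of Turing degrees, his \emph{splitting classes}. He labels degrees by the nodes of a tree, while maintaining that degrees with incomparable labels have no join in the class. Thanks to this invariant, every other degree in the class can be labelled as well, and the outcome is a $p$-morphism. In our setting, a downwards closed class corresponds to a closed subspace and a join to a common accumulation point. The gain of our approach is that we only have to understand one closed subspace of our own choosing. The proof in \cite{bblm} relies on the structure of the whole remainder, and that is where it uses the continuum hypothesis.

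Two ingredients are borrowed. The splittings, which Kuyper obtains by the method of Posner and Robinson, come in our case from van Douwen's embedding of $P$-spaces into $\beta(\omega)$ (see \cite{dow-vanmill,vanmill}). Tree-like $P$-spaces and embeddings of this kind were used for extensions of S4.2 in \cite{bblm-trees}. Our axioms iterate the normality argument by which certain frames are excluded in \cite{bblm}.

Section \ref{sec-prelim} recalls the topological semantics and introduces our axioms and frames. In section \ref{sec-splitting} we define \emph{splitting subspaces} and explain how they give interior maps. In section \ref{sec-exist} we construct such subspaces of $\beta(\omega^n)$. In section \ref{sec-logic} we prove that the axioms are sound and complete, which settles the first problem. Section \ref{sec-further} deals with the remaining ordinals and the second problem.

We use the following conventions. Ordinals carry the order topology, and $\omega^\alpha$ always denotes an ordinal power. We write $\cl$ for closure and $\mathfrak{c}$ for the cardinality of the continuum. The set of finite strings of ordinals below $\kappa$ is $\kappa^{<\omega}$; for strings, $\sigma \subseteq \tau$ means that $\tau$ extends $\sigma$, and $\sigma \star \xi$ is $\sigma$ followed by $\xi$. A \emph{frame} is a preordered set. We write $\up A$ and $\dn A$ for the upset and the downset generated by $A$, and we call $\rho$ a \emph{root} if $\up\rho$ is the whole frame. A point $x \in C$ is \emph{maximal in $C$} if every $y \in C$ with $y \geq x$ satisfies $y \leq x$. The \emph{depth} of a point is the supremum of the numbers of points in strictly increasing finite chains starting from it, and the depth of a frame is the supremum of the depths of its points. All logics are normal extensions of S4. Background on modal logic can be found in Chagrov and Zakharyaschev \cite{chagrov-zakharyaschev}, and background on topology in Engelking \cite{engelking}.

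\section{Ordinal spaces and anchored frames}\label{sec-prelim}

A valuation in a space $S$ assigns a subset of $S$ to each variable. It extends to all formulas by the Boolean operations, interior and closure. The logic $\Log(S)$ consists of the formulas which have value $S$ under every valuation. We regard a frame as the space whose open sets are its upsets, so that Kripke semantics is a special case.

\begin{defi}
A map is \emph{interior} if it is continuous and open. For a map $f$ from a space to a finite frame $F$ this is equivalent to
\[f^{-1}(\dn w) = \cl f^{-1}(w) \quad\text{for all } w \in F.\]
\end{defi}

Interior maps need not be onto. The following facts are standard, see e.g.\ \cite[section 2]{bblm}.

\begin{prop}\label{prop-preserve}
If $S'$ is an open subspace of $S$, or the image of $S$ under an interior map, then $\Log(S) \subseteq \Log(S')$. The logic of the disjoint sum of $S$ and $S'$ is $\Log(S) \cap \Log(S')$.
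\end{prop}

Let $\bd_1 = \Diamond\Box r_1 \to r_1$ and $\bd_{n+1} = \Diamond(\Box r_{n+1} \wedge \neg\bd_n) \to r_{n+1}$. Put
\[\theta_\omega = \Box(\Box(r \to \Box r) \to r) \to r, \qquad \theta_n = \theta_\omega \wedge \bd_n \quad (1 \leq n < \omega),\]
and let $\Grz_n = \Sf + \theta_n$ for $1 \leq n \leq \omega$. Thus $\Grz_\omega$ is Grzegorczyk's logic. A finite frame validates $\Grz_n$ if and only if it is a partial order of depth at most $n$, and $\Grz_n$ is the logic of these frames.

\begin{thm}\label{thm-ab}{\rm(Abashidze \cite{abashidze}, Blass \cite{blass})}
Let $\gamma > 0$ be an ordinal. If $\gamma < \omega^\omega$, then $\Log(\gamma) = \Grz_n$ for the least $n \geq 1$ such that $\gamma \leq \omega^n$. Otherwise $\Log(\gamma) = \Grz_\omega$.
\end{thm}

We need a few facts about the compactification of an ordinal space $Y$, see \cite[sections 3.6 and 6.2]{engelking}. Since $Y$ is locally compact, it is open in $\beta(Y)$. The closure of a clopen set $C \subseteq Y$ is a clopen copy of $\beta(C)$. If $Y$ is countable, then $\beta(Y)$ is the space of ultrafilters on the algebra of clopen subsets of $Y$. Finally, since $Y$ is normal, disjoint closed subsets of $Y$ have disjoint closures in $\beta(Y)$. It follows that, in $\beta(Y)$,
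\begin{equation}\label{eq-normal}
\cl A \cap \cl B = \cl(A \cap B) \quad\text{for all closed subsets } A,B \text{ of } Y.
\end{equation}
Indeed, a point outside the right-hand side has a closed neighbourhood $N$ missing $A \cap B$, and it cannot be in the closure of both $A \cap N$ and $B \cap N$.

We now introduce the axioms. The formulas $\lambda_k$ below describe closed subsets of $\beta(Y)$ in which the points of $Y$ are dense, and the axioms say that the logic of $Y$ holds densely in each of these sets.

\begin{defi}
Let $\lambda_0 = \top$ and
\[\lambda_{k+1} = \Diamond(\lambda_k \wedge \Box p) \wedge \Diamond(\lambda_k' \wedge \Box p'),\]
where $\lambda'_k$ is a copy of $\lambda_k$ in new variables and $p,p'$ are two further new variables. For $k < \omega$ and $1 \leq n \leq \omega$ let
\[\ax_{k,n} = \lambda_k \to \Diamond(\lambda_k \wedge \Box\theta_n),\]
where $\lambda_k$ and $\theta_n$ share no variables. We define
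\[\Lambda_n = \Sf + \ax_{n,n} \quad (1 \leq n < \omega), \qquad \Lambda_\omega = \Sf + \{\ax_{k,\omega} \mid k < \omega\}.\]
\end{defi}

The matching frames are a variant of the \emph{roaches} of \cite{bblm}.

\begin{defi}
Let $1 \leq n \leq \omega$. A finite rooted frame $F$ is \emph{$n$-anchored} if there is an order-preserving map $c: F \to F$ such that, for every $w \in F$, we have $w \leq c(w)$ and $\up c(w)$ is a partial order of depth at most $n$. We call such a map an \emph{anchor}.
\end{defi}

For example, the $1$-anchored frames are the finite rooted frames with exactly one maximal point, that is, the finite rooted frames of S4.1.2. A frame is $\omega$-anchored if and only if it is $n$-anchored for some finite $n$.

\section{Splitting subspaces}\label{sec-splitting}

Suppose that we have labelled the points of a subspace by elements of a finite frame, and that we want to label its accumulation points too. The danger is that two labels accumulate at a point without any common lower bound of them accumulating there. The next definition rules this out. It plays the role of the invariant in Kuyper's construction of $p$-morphisms \cite[section 5]{kuyper}.

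\begin{defi}
Let $S$ be a space and $F$ a finite frame. A \emph{splitting subspace} of $S$ over $F$ is a pair $(X,h)$, where $X \subseteq S$ and $h: X \to F$ is interior, such that for all downsets $A,B \subseteq F$ we have, in $S$,
\[\cl h^{-1}(A) \cap \cl h^{-1}(B) = \cl h^{-1}(A \cap B).\]
\end{defi}

By \eqref{eq-normal}, an ordinal space $Y$ together with any interior map $Y \to F$ is a splitting subspace of $\beta(Y)$.

\begin{prop}\label{prop-extend}
Let $(X,h)$ be a splitting subspace of $S$ over $F$. Then $h$ extends to an interior map $\hat h: \cl X \to F$ such that $\hat h^{-1}(A) = \cl h^{-1}(A)$ for every downset $A \subseteq F$.
\end{prop}
\begin{proof}
Let $z \in \cl X$. The downsets $A$ with $z \in \cl h^{-1}(A)$ form a finite non-empty family which is closed under intersections, so it has a least member $A_z$. Since $A_z$ is the finite union of the sets $\dn w$ with $w \in A_z$, one of these sets is in the family, and hence equals $A_z$. Choose $\hat h(z)$ such that $A_z = \dn \hat h(z)$. If $z \in X$, then $A_z = \dn h(z)$ by continuity of $h$, and we choose $\hat h(z) = h(z)$.

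For a downset $A$, the statements $\hat h(z) \in A$, $A_z \subseteq A$ and $z \in \cl h^{-1}(A)$ are now equivalent. In particular $\hat h^{-1}(\dn w)$ is closed. As $h$ is interior,
\[\hat h^{-1}(\dn w) = \cl h^{-1}(\dn w) = \cl h^{-1}(w) \subseteq \cl \hat h^{-1}(w) \subseteq \hat h^{-1}(\dn w).\]
So $\hat h$ is interior.
\end{proof}

In \cite{kuyper} one can stop here, since the object of study is the closed set itself. We need a map on the whole space. The following observation supplies one, and it is the reason for considering anchors.

\begin{prop}\label{prop-patch}
Let $Z$ be closed in $S$ and let $F$ be a finite frame. Let $g: S \to F$ and $h: Z \to F$ be interior maps such that $h(z) \leq g(z)$ for all $z \in Z$. Then the map $f$ which agrees with $h$ on $Z$ and with $g$ outside $Z$ is interior.
\end{prop}
\begin{proof}
Because $h \leq g$ on $Z$, we have $f^{-1}(\dn w) = h^{-1}(\dn w) \cup g^{-1}(\dn w)$. This set is closed, so it contains $\cl f^{-1}(w)$. Conversely, let $f(x) \leq w$. If $x \in Z$, then $x \in \cl h^{-1}(w)$. If $x \notin Z$, then $x \in \cl g^{-1}(w)$, and since $Z$ is closed even $x \in \cl(g^{-1}(w) \setminus Z)$. In both cases $x \in \cl f^{-1}(w)$.
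\end{proof}

\section{Trees are splitting subspaces of $\beta(\omega^n)$}\label{sec-exist}

The goal of this section is to map $\beta(\omega^n)$ onto any $n$-anchored frame. We will unravel the frame into a tree, place this tree in $\beta(\omega^n)$ as a splitting subspace, and then apply the two propositions above.

The tree must have the right width. Fix a non-principal ultrafilter $q$ on $\omega$; from now on `for almost all $k$' means `for all $k$ in some member of $q$'. For $m,m': \omega \to \omega$ write $m \leq_q m'$ if $m(k) \leq m'(k)$ for almost all $k$. This is a linear preorder in which every countable set has a strict upper bound. So its cofinality $\kappa$ is a regular cardinal with $\omega < \kappa \leq \mathfrak{c}$. Fix an increasing cofinal sequence $(m_\alpha)_{\alpha < \kappa}$.

\begin{defi}
Let $T = \kappa^{<\omega}$. For $\sigma \in T$ and $\alpha < \kappa$ let
\[N(\sigma,\alpha) = \{\sigma\} \cup \{\tau \in T \mid \sigma \star \xi \subseteq \tau \text{ for some } \xi \geq \alpha\}.\]
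A subset of $T$ is open if with each of its elements $\sigma$ it contains some $N(\sigma,\alpha)$. We let $s_\alpha(\tau)$ be the longest initial segment of $\tau$ which lies in $\alpha^{<\omega}$, and we call the non-empty fibres of $s_\alpha$ the \emph{$\alpha$-cells}.
\end{defi}

Each $N(\sigma,\alpha)$ is open, and the $\alpha$-cells are exactly the sets $N(\sigma,\alpha)$ with $\sigma \in \alpha^{<\omega}$. Hence the $\alpha$-cells partition $T$ into fewer than $\kappa$ clopen sets, and all cells together form a base which separates points. Since $\kappa$ has uncountable cofinality, $T$ is a \emph{$P$-space}: countable intersections of open sets are open.

\begin{lem}\label{lem-cover}
For every open cover of $T$ there is an $\alpha < \kappa$ such that each $\alpha$-cell is contained in a member of the cover. In particular, there is a subcover of size less than $\kappa$.
\end{lem}
\begin{proof}
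For each $\sigma$ choose $a(\sigma) < \kappa$ such that $N(\sigma,a(\sigma))$ is contained in a member of the cover. Since $\kappa$ is regular and uncountable, closing off in $\omega$ steps gives an $\alpha < \kappa$ such that $a(\sigma) \leq \alpha$ for all $\sigma \in \alpha^{<\omega}$.
\end{proof}

Our next lemma reduces being a splitting subspace to only $\kappa$ many requirements.

\begin{lem}\label{lem-label}
Let $F$ be a finite frame with root $\rho$. There are an order-preserving interior map $h$ from $T$ onto $F$ and a family $\DD$ of at most $\kappa$ clopen subsets of $T$, containing all cells, with the following property. If $T$ is a subspace of a zero-dimensional space $S$ and every member of $\DD$ is the intersection of $T$ with a clopen subset of $S$, then $(T,h)$ is a splitting subspace of $S$.
\end{lem}
\begin{proof}
Let $h(\emptyset) = \rho$. Given $h(\sigma)$, choose the values $h(\sigma \star \xi) \in \up h(\sigma)$ so that each element of $\up h(\sigma)$ is taken for unboundedly many $\xi < \kappa$. Then $h$ is order-preserving and $h(N(\sigma,\alpha)) = \up h(\sigma)$ for all $\sigma$ and $\alpha$. So $h$ is continuous, open and onto. Let $\DD$ consist of the cells and the sets $(h \circ s_\alpha)^{-1}(A)$ for $\alpha < \kappa$ and $A \subseteq F$.

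Let $S$ be as stated and let $A,B$ be downsets. Suppose that $z$ is in $\cl h^{-1}(A)$ but not in $\cl h^{-1}(A \cap B)$; we show that $z \notin \cl h^{-1}(B)$. Choose a clopen neighbourhood $C$ of $z$ which misses $h^{-1}(A \cap B)$. By Lemma \ref{lem-cover} there is an $\alpha$ such that $C \cap T$ is a union of $\alpha$-cells. Choose a clopen $D \subseteq S$ with $D \cap T = (h \circ s_\alpha)^{-1}(A)$.

Since $h(s_\alpha(\tau)) \leq h(\tau)$ for all $\tau$, we have $h^{-1}(A) \subseteq D$, so $z \in D$. On the other hand, let $\tau \in C \cap h^{-1}(B)$. Then $h(s_\alpha(\tau)) \in B$. Also $s_\alpha(\tau) \in C$, because it lies in the same $\alpha$-cell as $\tau$. By the choice of $C$ it follows that $h(s_\alpha(\tau)) \notin A$, that is, $\tau \notin D$. So $C \cap D$ is a neighbourhood of $z$ which misses $h^{-1}(B)$.
\end{proof}

These requirements can be met all at once by van Douwen's argument. We include a proof of the version that we need.

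\begin{lem}\label{lem-vd}{\rm(van Douwen, see \cite{dow-vanmill,vanmill})}
Let $X$ be a $P$-space and $\DD$ a family of at most $\mathfrak{c}$ clopen subsets of $X$. There are a continuous map $\pi: X \to \beta(\omega)$ and sets $E_D \subseteq \omega$, for $D \in \DD$, such that $x \in D$ if and only if $E_D \in \pi(x)$.
\end{lem}
\begin{proof}
Consider the compact group $2^\DD$. By the Hewitt--Marczewski--Pondiczery theorem it has a dense subset $\{d_l \mid l \in \omega\}$. The map $C \mapsto \{l \mid d_l \in C\}$ embeds its algebra of clopen sets into $\mathcal{P}(\omega)$. By Sikorski's extension theorem, the inverse of this embedding extends to a homomorphism $\Phi$ from $\mathcal{P}(\omega)$ to the complete Boolean algebra of regular open subsets of $2^\DD$. Let $\mathcal{U}$ be an ultrafilter of the latter algebra which contains all clopen neighbourhoods of $0$.

For $x \in X$ define $\chi_x \in 2^\DD$ by letting $\chi_x(D) = 1$ if and only if $x \in D$, and put
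\[\pi(x) = \{E \subseteq \omega \mid \Phi(E) + \chi_x \in \mathcal{U}\}.\]
This is an ultrafilter, since translations act as automorphisms on the regular open algebra. Let $C_D = \{d \in 2^\DD \mid d(D) = 1\}$ and $E_D = \{l \mid d_l \in C_D\}$. Then $E_D \in \pi(x)$ if and only if $0 \in C_D + \chi_x$, that is, if and only if $x \in D$.

For continuity, fix $E \subseteq \omega$. A maximal disjoint family of non-empty basic clopen subsets of $\Phi(E)$ is countable, and $\Phi(E)$ is the interior of the closure of its union. So there is a countable $J \subseteq \DD$ such that $\Phi(E)$ is invariant under translation by elements which vanish on $J$. Thus whether $E \in \pi(x)$ depends only on $\chi_x \restriction J$. As $X$ is a $P$-space, $x \mapsto \chi_x \restriction J$ is locally constant.
\end{proof}

We also use a well-known construction from the proof of Theorem \ref{thm-ab}. Note first that for $1 \leq n < \omega$ the ordinal $\omega^n$ is the union of an increasing sequence of disjoint clopen intervals of order type $\omega^{n-1}+1$.

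\begin{lem}\label{lem-compact}{\rm(Folklore)}
Let $1 \leq n < \omega$. Every finite rooted partial order of depth at most $n$ is the image of $\omega^{n-1}+1$ under an interior map.
\end{lem}
\begin{proof}
We use induction on $n$. If there is only one point, take the constant map. Otherwise $n \geq 2$. Let $u_0,u_1,\dots$ list the points other than the root, each infinitely often. Divide $\omega^{n-1}$ into intervals as above and map the $i$th interval onto $\up u_i$ by the induction hypothesis. Send the last point of $\omega^{n-1}+1$ to the root. Every neighbourhood of this point is mapped onto the whole partial order, which is the only upset containing the root. So the map is interior.
\end{proof}

\begin{thm}\label{thm-image}
Let $1 \leq n < \omega$. Every $n$-anchored frame is the image of $\beta(\omega^n)$ under an interior map.
\end{thm}
\begin{proof}
Let $F$ be $n$-anchored, with root $\rho$ and anchor $c$. Let $K = \omega^{n-1}+1$ and $Y = \omega \times \omega \times K$, so that $Y$ is homeomorphic to $\omega^n$. By Lemma \ref{lem-compact} there is an interior map $g_0: K \to F$ with range $\up c(\rho)$. Put $g(l,k,y) = g_0(y)$. Then $(Y,g)$ is a splitting subspace of $\beta(Y)$, so Proposition \ref{prop-extend} gives an interior map $\hat g: \beta(Y) \to F$.

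Take $h$ and $\DD$ from Lemma \ref{lem-label}, and take $\pi: T \to \beta(\omega)$ and the sets $E_D$ from Lemma \ref{lem-vd}. We will embed $T$ into $\beta(Y)$. The first coordinate of $Y$ will make $(T,h)$ a splitting subspace, while the other two will ensure that $\hat h \leq \hat g$.

Embed $K$ into Cantor space and write $y \sim_j y'$ if $y$ and $y'$ agree on their first $j$ bits. The classes of the relations $\sim_j$ form a base of clopen sets for $K$. By recursion on the length of $\sigma \in T$, choose points $y_\sigma(k) \in K$ for all $k \in \omega$ such that
\begin{enumerate}[\rm (i)]
\item $g_0(y_\sigma(k)) = c(h(\sigma))$;
\item $y_{\sigma \star \xi}(k) \sim_{m_\eta(k)} y_\sigma(k)$, where $\eta$ is the largest entry of $\sigma \star \xi$.
\end{enumerate}
This is possible: the image under $g_0$ of the class of $y_\sigma(k)$ is an upset containing $c(h(\sigma))$, so it contains $c(h(\sigma \star \xi))$. If $\tau \in N(\sigma,\alpha)$, then every initial segment of $\tau$ which is longer than $\sigma$ has an entry that is at least $\alpha$. So finitely many applications of (ii) give
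\begin{equation}\label{eq-close}
\tau \in N(\sigma,\alpha) \quad\Longrightarrow\quad y_\tau(k) \sim_{m_\alpha(k)} y_\sigma(k) \text{ for almost all } k.
\end{equation}

For a clopen set $C \subseteq Y$ let
\[E(C,\sigma) = \{l \in \omega \mid (l,k,y_\sigma(k)) \in C \text{ for almost all } k\}.\]
The map $C \mapsto E(C,\sigma)$ is a Boolean homomorphism. Hence we can define $e: T \to \beta(Y)$ by
\[e(\sigma) = \{C \mid E(C,\sigma) \in \pi(\sigma)\}.\]

First we show that $e$ is continuous. Let $C \in e(\sigma)$. As $K$ is compact, for all $l$ and $k$ there is a number $j_l(k)$ such that $\{y \mid (l,k,y) \in C\}$ is a union of $\sim_{j_l(k)}$-classes. Choose $\alpha < \kappa$ such that $j_l \leq_q m_\alpha$ for all $l \in \omega$. By \eqref{eq-close} we have $E(C,\tau) = E(C,\sigma)$ for all $\tau \in N(\sigma,\alpha)$. So $C \in e(\tau)$ for all $\tau \in N(\sigma,\alpha)$ with $E(C,\sigma) \in \pi(\tau)$. These $\tau$ form a neighbourhood of $\sigma$, because $\pi$ is continuous.

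Next, for $D \in \DD$ we have $E_D \times \omega \times K \in e(\sigma)$ if and only if $\sigma \in D$. So every member of $\DD$ is the preimage under $e$ of a clopen set. Since $\DD$ contains a base which separates points, $e$ is an embedding, and we identify $T$ with its image. By Lemma \ref{lem-label}, $(T,h)$ is a splitting subspace of $\beta(Y)$. Proposition \ref{prop-extend} now gives an interior map $\hat h$ from $Z = \cl T$ onto $F$.

Finally, we show that $\hat h(z) \leq \hat g(z)$ for all $z \in Z$. Let $w = \hat h(z)$ and choose a clopen neighbourhood $B$ of $z$ in $\beta(Y)$ such that $\hat h(B \cap Z) \subseteq \up w$. Let $V = g_0^{-1}(\up w)$, an open subset of $K$. For $\alpha < \kappa$ put
\[O_\alpha = \{(l,k,y) \in Y \mid \text{the $\sim_{m_\alpha(k)}$-class of $y$ is contained in } V\}.\]
This set is clopen in $Y$, so $T_\alpha = T \cap \cl O_\alpha$ is open in $T$. We have $\sigma \in T_\alpha$ if and only if, for almost all $k$, the $\sim_{m_\alpha(k)}$-class of $y_\sigma(k)$ is contained in $V$. In particular the sets $T_\alpha$ increase with $\alpha$.

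They also cover $B \cap T$. Indeed, if $\sigma \in B \cap T$, then $w \leq h(\sigma) \leq c(h(\sigma))$, so $y_\sigma(k) \in V$ for all $k$ by (i). As $V$ is open and the $m_\alpha$ are cofinal, $\sigma$ lies in some $T_\alpha$. Apply Lemma \ref{lem-cover} to the cover consisting of $T \setminus B$ and the sets $T_\alpha$. Since $\kappa$ is regular, we get a single $\alpha$ with $B \cap T \subseteq T_\alpha$. Therefore
\[z \in \cl(B \cap T) \subseteq \cl O_\alpha.\]
But $g(O_\alpha) \subseteq \up w$, so by \eqref{eq-normal} the set $\cl O_\alpha$ is disjoint from $\cl g^{-1}(F \setminus \up w) = \hat g^{-1}(F \setminus \up w)$. Thus $\hat g(z) \geq w$.

We can now apply Proposition \ref{prop-patch} to $\hat g$ and $\hat h$. The resulting interior map is onto because it extends $\hat h$.
\end{proof}

\section{The logic of $\beta(\omega^n)$}\label{sec-logic}

We turn to the axioms, beginning with soundness.

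\begin{prop}\label{prop-sound}
Let $1 \leq n \leq \omega$ and let $Y$ be an ordinal space which validates $\theta_n$. Then $\Lambda_n \subseteq \Log(\beta(Y))$.
\end{prop}
\begin{proof}
Call $C \subseteq \beta(Y)$ \emph{tame} if $C = \cl(C \cap Y)$. The whole space is tame, and by \eqref{eq-normal} so is the intersection of two tame sets. If $C$ is tame and $O$ is open, then $C \cap O \cap Y$ is dense in $C \cap O$, so $\cl(C \cap O)$ is tame. By induction, the value $C$ of $\lambda_k$ under any valuation is tame. Since $Y$ is open in $\beta(Y)$ and validates $\theta_n$, the value of $\Box\theta_n$ contains $Y$. So the value of $\Diamond(\lambda_k \wedge \Box\theta_n)$ contains $\cl(C \cap Y) = C$.
\end{proof}

For completeness we work in a canonical model over finitely many variables. Its points are the maximal consistent sets of formulas in these variables, and $x \leq y$ means that $\psi \in y$ whenever $\Box\psi \in x$. A set is \emph{definable} if it has the form $\{x \mid \psi \in x\}$. Definable sets are closed under the Boolean operations and under $\dn$, and the definable upsets are exactly the sets defined by formulas $\Box\psi$.

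\begin{prop}\label{prop-canonical}{\rm(Fine \cite{fine}, Segerberg \cite{segerberg})}
In the canonical model of a logic over finitely many variables, the following hold.
\begin{enumerate}[\rm (i)]
\item Every point of a definable set $C$ lies below a point which is maximal in $C$.
\item If $x$ has finite depth, then $\{x\}$ is definable.
\item If the logic is $\Grz_n$ with $n$ finite, then the model is a finite partial order of depth at most $n$.
\end{enumerate}
\end{prop}
\begin{proof}
By compactness every non-empty chain in $C$ has an upper bound in $C$, so (i) follows from Zorn's lemma. For (ii) and (iii) see \cite[section 8.6]{chagrov-zakharyaschev}.
\end{proof}

Until the end of the proof of Proposition \ref{prop-complete}, fix $1 \leq n \leq \omega$ and a formula $\phi \notin \Lambda_n$. Let $W$ be the canonical model of $\Lambda_n$ over a finite set of variables containing those of $\phi$. All substitution instances are taken in these variables. Let
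\[G = \{x \in W \mid \Box\theta \in x \text{ for every substitution instance } \theta \text{ of } \theta_n\}.\]
This upset will play the part of the ordinal inside its compactification. It is a generated submodel of the canonical model of $\Grz_n$. So if $n$ is finite, then $G$ is a finite partial order of depth at most $n$, and each $x \in G$ is defined in $W$ by a formula $\delta_x$.

Let $\CC_k$ be the family of sets defined by substitution instances of $\lambda_k$. Then $\CC_0 = \{W\}$, and $\CC_{k+1}$ consists of the sets
\[\dn(C \cap O) \cap \dn(C' \cap O')\]
with $C,C' \in \CC_k$ and $O,O'$ definable upsets. All these sets are downsets, so taking $C = C'$ and $O = O' = W$ shows that $\CC_k \subseteq \CC_{k+1}$.

\begin{lem}\label{lem-max}
Let $k \leq n$ be finite and let $x$ be maximal in some $C \in \CC_k$. Then $x \in G$.
\end{lem}
\begin{proof}
If $n$ is finite we may assume that $k = n$. Let $\theta$ be an instance of $\theta_n$. By $\ax_{k,n}$ there is a $y \geq x$ in $C$ with $\Box\theta \in y$. Maximality gives $y \leq x$, so $\Box\theta \in x$.
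\end{proof}

Let $\Sigma$ be a finite set of formulas, closed under subformulas, which contains $\phi$ and, if $n$ is finite, also contains $\Box\neg\delta_x$ for every $x \in G$. (We treat $\Diamond$ as an abbreviation.) The \emph{type} of $x \in W$ is $t(x) = x \cap \Sigma$. For a point or type $x$, let $b(x)$ be the set of formulas of the form $\Box\psi$ in $x \cap \Sigma$. Then $x \leq y$ implies $b(x) \subseteq b(y)$. The next lemma will provide the anchor.

\begin{lem}\label{lem-least}
There is a set $H \subseteq G$ such that for every $w \in W$ the family $\{b(x) \mid x \in H \text{ and } x \geq w\}$ has a least element under inclusion.
\end{lem}
\begin{proof}
These families are finite. It is therefore enough to find $H$ such that every $w$ lies below a point of $H$, and such that for all $x,y \in H$ above $w$ there is a $z \in H$ above $w$ with $b(z) \subseteq b(x) \cap b(y)$. Our set $H$ will contain the maximal points of $W$, which takes care of the first condition.

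First, let $n$ be finite. Let $H_{-1} = \emptyset$ and let $H_0$ be the set of maximal points of $W$. For $k \geq 0$, obtain $H_{k+1}$ from $H_k$ by adding the points which are maximal in $\dn x \cap \dn y$ for some $x,y \in H_k$. We claim that for $0 \leq k \leq n$ every point of $H_k$ is maximal in a member of $\CC_k$, so that $H_k \subseteq G$ by Lemma \ref{lem-max}. This is clear for $k=0$. Assume it for some $k < n$, and let $x \in H_k$ be maximal in $C \in \CC_k$. Since $x \in G$, the upset $\up x$ is definable and partially ordered. So $C \cap \up x = \{x\}$, and $\dn x = \dn(C \cap \up x)$. Hence $\dn x \cap \dn y \in \CC_{k+1}$ for all $x,y \in H_k$, which proves the claim.

For $0 \leq k < n$, a point of $H_{k+1} \setminus H_k$ is maximal in some $\dn x \cap \dn y$ where $x,y \in H_k$ are not both in $H_{k-1}$. So it lies strictly below a point of $H_k \setminus H_{k-1}$. A point of $H_n \setminus H_{n-1}$ would thus start a chain of $n+1$ points in $G$, which is impossible. Put $H = H_{n-1} = H_n$. If $x,y \in H$ are above $w$, then Proposition \ref{prop-canonical}(i) gives a $z \geq w$ which is maximal in $\dn x \cap \dn y$. This $z$ is in $H$ and is as required.

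Now let $n = \omega$. Let $H$ consist of all points which are maximal in a member of some $\CC_k$. Then $H \subseteq G$ by Lemma \ref{lem-max}. Let $x,y \geq w$ be maximal in $C,C' \in \CC_k$ respectively, and put
\[O = \{v \in W \mid b(u) = b(x) \text{ for all } u \in C \text{ with } u \geq v\}.\]
This is a definable upset, and $x \in O$ by maximality. So $\dn(C \cap O)$ contains $w$, and each of its points $v$ satisfies $b(v) \subseteq b(x)$. Define $O'$ from $C'$ and $y$ in the same way. Then any $z \geq w$ which is maximal in $\dn(C \cap O) \cap \dn(C' \cap O') \in \CC_{k+1}$ is as required.
\end{proof}

\begin{prop}\label{prop-complete}
Let $1 \leq n \leq \omega$. Every formula $\phi \notin \Lambda_n$ is refuted in an $n$-anchored frame.
\end{prop}
\begin{proof}
We build a finite model in two parts. The upper part is $U = \{t(x) \mid x \in G\}$, which we turn into a partial order by a standard argument for Grzegorczyk's logic. For each set $a$ of the form $b(x)$ with $x \in G$, let $U_a = \{t \in U \mid b(t) = a\}$. Choose a point $x_a \in G$ which is maximal in the definable set $\{x \in W \mid b(x) = a\}$; it exists because $G$ is an upset. We claim:
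\begin{equation}\label{eq-grz}
\text{if } \Box\psi \in \Sigma \setminus a \text{ and } \psi \in x_a, \text{ then } \psi \notin y \text{ for some } y \in G \text{ with } b(y) \supsetneq a.
\end{equation}
Indeed, choose $x \geq x_a$ with $\psi \notin x$. As $x \in G$, the formula $\Box(\Box(\psi \to \Box\psi) \to \psi)$ is not in $x$. So there is a $y \geq x$ with $\Box(\psi \to \Box\psi) \in y$ and $\psi \notin y$. Since $\psi \to \Box\psi$ is not in $x_a$, we have $y \not\leq x_a$. The maximality of $x_a$ now gives $b(y) \supsetneq a$.

Order each $U_a$ linearly, with $t(x_a)$ as its last element. For $t,t' \in U$ let $t \preceq t'$ if either $b(t) \subsetneq b(t')$, or $b(t) = b(t')$ and $t$ does not come after $t'$ in this linear order. This is a partial order. If $n$ is finite and $x,y \in G$ satisfy $t(x) \preceq t(y)$, then $\Box\neg\delta_y$ is not in $b(y)$ and hence not in $b(x)$, so $x \leq y$. Chains in $U$ therefore lift to chains in $G$, and $U$ has depth at most $n$.

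For the lower part, let $\mu(w)$ be the least element given by Lemma \ref{lem-least}. Then $b(w) \subseteq \mu(w)$, and $w \leq w'$ implies $\mu(w) \subseteq \mu(w')$. Let $M$ be the disjoint union of $U$ and $\{(t(w),\mu(w)) \mid w \in W\}$. Extend $\preceq$ to $M$ by
\begin{align*}
(t,a) \preceq (t',a') &\iff b(t) \subseteq b(t') \text{ and } a \subseteq a',\\
(t,a) \preceq t' &\iff a \subseteq b(t'),
\end{align*}
with no element of $U$ below a pair. This is a finite preorder in which $U$ is an upset. We say that $t$ and $(t,a)$ both have type $t$, and we make a variable true at the nodes whose type contains it.

We show by induction that a formula in $\Sigma$ is true at a node if and only if it belongs to its type. Only the case of $\Box\psi$ needs an argument. By construction the sets $b(t)$ increase along $\preceq$. So if $\Box\psi$ is in the type of a node, then $\Box\psi$, and hence $\psi$, is in the type of every node above it. Suppose now that $\Box\psi$ is not in the type of a node. If the node is $(t(w),\mu(w))$, choose $w' \geq w$ with $\psi \notin w'$; then $(t(w'),\mu(w'))$ is a node above it whose type omits $\psi$. If the node is in $U_a$, then either $t(x_a)$ or the type $t(y)$ given by \eqref{eq-grz} is such a node.

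Finally, every node $v$ has a least element $c(v)$ of $U$ above it. For $v \in U$ this is $v$, and for $v = (t,a)$ it is the first element of $U_a$, which exists because $H \subseteq G$. It follows that $c$ is order-preserving. Choose $w \in W$ with $\phi \notin w$. The upset of $M$ generated by $(t(w),\mu(w))$ refutes $\phi$, and the restriction of $c$ shows that it is $n$-anchored.
\end{proof}

This gives the solution of Shehtman's first problem.

\begin{thm}\label{thm-p1}
Let $1 \leq n < \omega$. Then
\[\Log(\beta(\omega^n)) = \Lambda_n = \Sf + \bigl(\lambda_n \to \Diamond(\lambda_n \wedge \Box\theta_n)\bigr),\]
and this is the logic of the $n$-anchored frames.
\end{thm}
\begin{proof}
We have $\Lambda_n \subseteq \Log(\beta(\omega^n))$ by Theorem \ref{thm-ab} and Proposition \ref{prop-sound}. Every formula in $\Log(\beta(\omega^n))$ is valid in all $n$-anchored frames by Theorem \ref{thm-image} and Proposition \ref{prop-preserve}. Every formula valid in these frames is in $\Lambda_n$ by Proposition \ref{prop-complete}.
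\end{proof}

\section{Further ordinals}\label{sec-further}

\subsection{The complete list of logics}

The larger powers of $\omega$ of countable cofinality all give the same logic.

\begin{thm}\label{thm-infinite}
Let $\alpha \geq \omega$ and suppose that $\omega^\alpha$ has cofinality $\omega$. Then
\[\Log(\beta(\omega^\alpha)) = \Lambda_\omega = \bigcap_{1 \leq n < \omega} \Lambda_n,\]
and this is the logic of the $\omega$-anchored frames.
\end{thm}
\begin{proof}
Theorem \ref{thm-ab} and Proposition \ref{prop-sound} give $\Lambda_\omega \subseteq \Log(\beta(\omega^\alpha))$. Let $1 \leq n < \omega$. Since $\omega^\alpha$ is closed under addition, it has a cofinal sequence $(\gamma_i)_{i \in \omega}$ with $\gamma_i + \omega^n < \gamma_{i+1}$. The union of the intervals $[\gamma_i + 1, \gamma_i + 1 + \omega^{n-1}]$ is a clopen copy of $\omega^n$. So $\beta(\omega^\alpha)$ contains a clopen copy of $\beta(\omega^n)$, and $\Log(\beta(\omega^\alpha)) \subseteq \Lambda_n$. A formula which lies in $\Lambda_n$ for all finite $n$ is valid in all $\omega$-anchored frames by Theorem \ref{thm-p1}, and any formula valid in these frames is in $\Lambda_\omega$ by Proposition \ref{prop-complete}.
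\end{proof}

We can now solve Shehtman's second problem. The reduction to powers of $\omega$ in part (iii) is the Structural Theorem of \cite{bblm}.

\begin{thm}\label{thm-p2}
Let $\gamma > 0$ be an ordinal. Let $\alpha$ be the largest and $\alpha'$ the smallest exponent in its Cantor normal form, and put $m = \min(\alpha+1,\omega)$ and $n = \min(\alpha',\omega)$.
\begin{enumerate}[\rm (i)]
\item If $\gamma$ is a successor or has uncountable cofinality, then $\Log(\beta(\gamma)) = \Grz_m$.
\item If $\gamma$ has cofinality $\omega$ and is a power of $\omega$, then $\Log(\beta(\gamma)) = \Lambda_n$.
\item In all other cases $\Log(\beta(\gamma)) = \Grz_m \cap \Lambda_n$.
\end{enumerate}
Consequently, the logics of \v{C}ech--Stone compactifications of non-zero ordinals are exactly
\[\Grz_m \ \ (1 \leq m \leq \omega), \qquad \Lambda_n \ \ (1 \leq n \leq \omega), \qquad \Grz_m \cap \Lambda_n \ \ (1 \leq n < m \leq \omega).\]
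\end{thm}
\begin{proof}
(i): If $\gamma$ is a successor, then $\beta(\gamma) = \gamma$. If $\gamma$ has uncountable cofinality, then every continuous real function on $\gamma$ is eventually constant, so $\beta(\gamma) = \gamma+1$. In both cases Theorem \ref{thm-ab} applies.

(ii): This is Theorem \ref{thm-p1} together with Theorem \ref{thm-infinite}.

(iii): Here $\gamma = \delta + \omega^{\alpha'}$, where $\delta > 0$ has largest exponent $\alpha$ and $\omega^{\alpha'}$ has cofinality $\omega$. So $\gamma$ is the disjoint sum of $\delta+1$ and a copy of $\omega^{\alpha'}$, and $\beta(\gamma)$ is the disjoint sum of $\delta+1$ and $\beta(\omega^{\alpha'})$. Now use (i), (ii) and Proposition \ref{prop-preserve}.

In case (iii) we have $n < m$ unless $n = m = \omega$, and then the logic is $\Lambda_\omega$ because $\Lambda_\omega \subseteq \Grz_\omega$. So every $\Log(\beta(\gamma))$ is on the list. Conversely, the logics on the list are obtained from $\omega^{m-1}+1$, $\omega^n$ and $\omega^{m-1} + \omega^n$ respectively, where $\omega - 1$ is read as $\omega$.
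\end{proof}

\begin{prop}
The logics listed in Theorem \ref{thm-p2} are pairwise distinct and decidable, and they have the finite model property. All those other than $\Lambda_\omega$ are finitely axiomatisable.
\end{prop}
\begin{proof}
Each $\Lambda_n$ and each $\Grz_m$ has a computable set of axioms and is the logic of a decidable class of finite frames, so it is decidable. Decidability and the finite model property pass to the intersection of two logics. So does finite axiomatisability, by the standard identity $(\Sf + \phi) \cap (\Sf + \psi) = \Sf + (\Box\phi \vee \Box\psi)$ for $\phi,\psi$ without common variables. Formulas of this shape also show that a rooted frame validates the intersection of two logics only if it validates one of them.

To tell the logics apart we use frames from \cite{bblm}. Let $B_1$ be a single point. For $d \geq 2$ let $B_d$ consist of a root below the disjoint union of a single point and a chain of $d-1$ points. Let $B_d^+$ be $B_d$ with a two-point cluster added at the bottom. Then $B_d$ validates $\Grz_m$ exactly if $d \leq m$, and $B_d^+$ never does. If $d \leq n$, then both frames are $n$-anchored, so they validate $\Lambda_n$. If $d > n$, then neither does: in $B_d$ the singleton of the root is a value of $\lambda_1$, hence of $\lambda_n$, and $\theta_n$ can be refuted at the root. For a logic $\Lambda$, consider the supremum of the $d$ for which $B_d$ validates $\Lambda$, and the same supremum for $B_d^+$. This pair is $(m,0)$ for $\Grz_m$, it is $(n,n)$ for $\Lambda_n$, and it is $(m,n)$ for $\Grz_m \cap \Lambda_n$.
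\end{proof}

\subsection{The logic of $\beta(\omega^\omega)$}

In the proof of Lemma \ref{lem-least}, the bound on the depth allowed us to stop at $\lambda_n$. Without such a bound no finite set of axioms will do.

\begin{thm}\label{thm-nfa}
The logic $\Lambda_\omega = \Log(\beta(\omega^\omega))$ has no axiomatisation in finitely many variables. In particular, it is not finitely axiomatisable.
\end{thm}
\begin{proof}
Let $k \geq 1$. We construct a finite frame $F$ which refutes $\Lambda_\omega$, but which validates every formula of $\Lambda_\omega$ in at most $k$ variables. Let $N = 2^k+1$ and let $P_1,\dots,P_M$ list the two-element subsets of a set $\{u_1,\dots,u_N\}$. The frame $F$ consists of the points $u_1,\dots,u_N,x_0,y_0,\rho,\rho'$ and the points $e_j,a_j,b_j,x_j,y_j$ for $1 \leq j \leq M$. Its preorder is generated by
\begin{gather*}
x_0,y_0 \leq u_1,\dots,u_N, \qquad e_j \leq u \text{ for } u \in P_j,\\
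a_j \leq x_{j-1},y_{j-1}, \qquad b_j \leq y_{j-1},e_j, \qquad x_j,y_j \leq a_j,b_j,\\
\rho \leq \rho' \leq \rho \leq x_M,y_M.
\end{gather*}
So $\rho$ is a root, and $\{\rho,\rho'\}$ is the only cluster with more than one point.

First we show that $F$ refutes $\Lambda_\omega$. Let $\CC$ be the family of subsets of $F$ which are the value of some $\lambda_l$ under some valuation. It contains $F$ and is closed under intersections and under $C \mapsto \dn(C \cap O)$ for upsets $O$. So it contains each $\dn u_i$. Furthermore, if $\dn s, \dn s' \in \CC$ and $\dn s \cap \dn s' \cap \up v = \{v\}$, then $\dn v \in \CC$. We apply this to $x_0$ and $y_0$ with the pair $u_1,u_2$, and to $e_j$ with the pair $P_j$. Then, by induction on $j$, we apply it to $a_j$ with $x_{j-1},y_{j-1}$, to $b_j$ with $y_{j-1},e_j$, and to $x_j$ and $y_j$ with $a_j,b_j$. In these last steps the hypothesis holds because $s$ and $s'$ are incomparable and $\up v = \{v\} \cup \up s \cup \up s'$. We conclude that
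\[\{\rho,\rho'\} = \dn x_M \cap \dn y_M \in \CC.\]
If we make $r$ false at $\rho$ only, then $\Box\theta_\omega$ is false at both $\rho$ and $\rho'$. So some $\ax_{l,\omega}$ is refuted in $F$.

Now consider any valuation of $k$ variables in $F$. Since $N > 2^k$, there is an $i$ such that the two points of $P_i$ satisfy the same variables. Let $F_i$ be obtained from $F$ by merging them into one point $u$. The quotient map is interior and respects the valuation, so it preserves the truth of all formulas in these variables. By Theorem \ref{thm-infinite} it remains to show that $F_i$ is $\omega$-anchored.

Let $z_i = a_i$ and let $z_j = b_j$ for $j > i$. Define $c: F_i \to F_i$ by
\begin{gather*}
c(e_i) = u, \qquad c(b_i) = y_{i-1}, \qquad c(\rho) = c(\rho') = z_M,\\
c(x_j) = c(y_j) = z_j \text{ for } j \geq i, \qquad c(a_j) = z_{j-1} \text{ for } j > i,
\end{gather*}
leaving all other points fixed. Then $v \leq c(v)$ for every $v$, and $\up c(v)$ is a partial order because it omits $\rho$ and $\rho'$. To see that $c$ is order-preserving, apply it to the generating inequalities. Each of them is unchanged, or becomes an equality, or becomes one of
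\[y_{i-1} \leq u, \qquad a_i \leq y_{i-1}, \qquad b_j \leq z_{j-1} \quad (j > i).\]
The first two are clear, and the third holds because $b_j \leq y_{j-1} \leq z_{j-1}$. So $c$ is an anchor.
\end{proof}

The proof of Proposition \ref{prop-sound} uses that an ordinal is open in its compactification. This fails for spaces which are not locally compact, and we do not know what should replace our axioms there.

\begin{question}
Which logics are of the form $\Log(\beta(Y))$ for a scattered metrisable space $Y$?
\end{question}

\begin{thebibliography}{99}

\bibitem{abashidze}
M.~Abashidze, \emph{Ordinal completeness of the G\"odel--L\"ob modal system}, Intensional Logics and the Logical Structure of Theories (Telavi, 1985), Metsniereba, Tbilisi, 1988, pp.~49--73 (in Russian).

\bibitem{bblm-trees}
G.~Bezhanishvili, N.~Bezhanishvili, J.~Lucero-Bryan, and J.~van Mill, \emph{Tree-like constructions in topology and modal logic}, Archive for Mathematical Logic \textbf{60} (2021), 265--299.

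\bibitem{bblm}
G.~Bezhanishvili, N.~Bezhanishvili, J.~Lucero-Bryan, and J.~van Mill, \emph{On Shehtman's two problems}, arXiv:2308.13684, 2023.

\bibitem{bezhanishvili-harding}
G.~Bezhanishvili and J.~Harding, \emph{The modal logic of $\beta(\mathbb{N})$}, Archive for Mathematical Logic \textbf{48} (2009), 231--242.

\bibitem{blass}
A.~Blass, \emph{Infinitary combinatorics and modal logic}, The Journal of Symbolic Logic \textbf{55} (1990), no.~2, 761--778.

\bibitem{chagrov-zakharyaschev}
A.~Chagrov and M.~Zakharyaschev, \emph{Modal logic}, Clarendon Press, 1997.

\bibitem{dow}
A.~Dow, \emph{Mad families and the modal logic of $\mathbb{N}^*$}, lecture slides, BIRS--CMO workshop 19w5064, 2019.

\bibitem{dow-vanmill}
A.~Dow and J.~van Mill, \emph{An extremally disconnected Dowker space}, Proceedings of the American Mathematical Society \textbf{86} (1982), 669--672.

\bibitem{engelking}
R.~Engelking, \emph{General topology}, second ed., Heldermann, 1989.

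\bibitem{fine}
K.~Fine, \emph{Logics containing K4, Parts I and II}, The Journal of Symbolic Logic \textbf{39} (1974), 31--42, and \textbf{50} (1985), 619--651.

\bibitem{kuyper}
R.~Kuyper, \emph{Natural factors of the Muchnik lattice capturing IPC}, Annals of Pure and Applied Logic \textbf{164} (2013), 1025--1036.

\bibitem{lavicka-verner}
T.~L\'avi\v{c}ka and J.~L. Verner, \emph{Completely separable MAD families and the modal logic of $\beta\omega$}, The Journal of Symbolic Logic, doi:10.1017/jsl.2019.88.

\bibitem{mckinsey-tarski}
J.~C.~C. McKinsey and A.~Tarski, \emph{The algebra of topology}, Annals of Mathematics \textbf{45} (1944), 141--191.

\bibitem{vanmill}
J.~van Mill, \emph{An introduction to $\beta\omega$}, Handbook of Set-Theoretic Topology (K.~Kunen and J.~E. Vaughan, eds.), North-Holland, 1984, pp.~503--567.

\bibitem{segerberg}
K.~Segerberg, \emph{An essay in classical modal logic}, Filosofiska Studier, vol.~13, Uppsala, 1971.

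\end{thebibliography}
\end{document}
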